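\documentclass[reprint, amsmath, amssymb, aps, prd]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{Coherent stacking and separation of sub-dominant harmonics for a population of binary black holes without waveform templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sub-dominant harmonics of a binary black hole merger probe strong-field gravity, but in most events they lie below the noise. Existing unmodeled methods either sum their energy or synchronize the events on the dominant mode. We show that the second approach adds the $(2,1)$, $(3,3)$, $(4,4)$ and $(5,5)$ modes incoherently. We then construct a coherent stack, which uses the third harmonic of the inspiral as an additional phase reference. This harmonic need not be detectable in any single event. For an isotropic population with resolved inspiral harmonics, we prove that the stack converges at the rate $N^{-1/2}$ to the average waveform of one chosen azimuthal harmonic. All other harmonics cancel in the mean, even where they overlap the chosen one in time and frequency, and the false alarm probability is controlled without a merger model. We also derive the largest stacking efficiency that any analysis can reach for a weak harmonic, including analyses with exact templates. For a well-synchronized population, one choice of weights attains this limit, and a simpler choice, usable with a single detector, attains at least $91\%$ of it for $m=1$ and $m=3$.
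\end{abstract}
\maketitle

\section{Introduction}

The catalog of gravitational wave transients now contains more than two hundred candidates, nearly all of them binary black hole (BBH) mergers~\cite{gwtc4}. Their radiation is dominated by the $(\ell,m)=(2,2)$ mode. The other modes provide independent tests of general relativity (GR), and in the ringdown they test whether the remnant is a Kerr black hole~\cite{dreyer,berti}. Sub-dominant emission has been measured in exceptional events such as GW190412 and GW190814~\cite{gw190412,gw190814}. In a typical event it is too weak, especially after the merger.

A coherent sum of $N$ events would raise the signal-to-noise ratio (SNR) of a weak mode by $N^{1/2}$. Yang \textit{et al.} proposed to align a ringdown mode with the phase predicted by GR, treating the error of this prediction as a small Gaussian variable~\cite{yang}. Events can also be combined through complete multimode templates~\cite{brito}. O'Brien \textit{et al.} dispensed with templates by maximizing the overlap of reconstructed waveforms~\cite{obrien}. For 16 simulated events they found stacking efficiencies of $98\%$ for the $(2,2)$ mode and $45$--$55\%$ for the sub-dominant modes. They isolated the latter by subtracting a second stack of $(2,2)$-only injections, and left the separation of individual modes open.

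Later work separated the inspiral harmonics by their time-frequency tracks. Roy \textit{et al.} stacked the energy along these tracks over many events~\cite{roy}, and Vedovato \textit{et al.} used a related statistic for single events~\cite{vedovato}. Energy carries no phase information, and the number of events needed for a mode of SNR $\rho\ll1$ scales as $\rho^{-4}$. Recently, Passenger \textit{et al.} coherently combined unmodeled residuals from GR templates, assuming that they belong to the $(2,2)$ mode~\cite{passenger}.

Coherent stacking of the other modes is obstructed by a known degeneracy between orbital phase and polarization angle. Lasky \textit{et al.} showed that this degeneracy hides the sign of the gravitational wave memory, and proposed to recover the sign from templates of the higher modes~\cite{lasky}. Later memory studies treated an uncertain sign~\cite{hubner,grant}. This is the closest precedent for our approach.

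In this paper we give a stack that is coherent, separates the azimuthal harmonics, and needs no template. To our knowledge no earlier method has all three properties. Each event is multiplied by a complex weight built from its dominant mode and from a noisy measurement of its inspiral third harmonic, which we call the \textit{pilot}. For any fixed nonzero pilot SNR, the number of events needed scales as $\rho^{-2}$. We also determine the best possible constant in this law. All results are analytic, and no simulations are reported.

Section~\ref{sec:pop} describes the population, and Section~\ref{sec:method} defines the synchronization and the weights. Section~\ref{sec:results} proves the separation and efficiency results. Section~\ref{sec:concl} summarizes them and their limitations.

\section{Population Waveforms}
\label{sec:pop}

For an observer at inclination $\iota$ and azimuth $\varphi$, the wave is
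\begin{equation}
h_+-ih_\times=\sum_{\ell,m}y_{\ell m}(\iota)\,e^{im\varphi}\,h_{\ell m}(t)\,,
\end{equation}
where $y_{\ell m}e^{im\varphi}$ are the spherical harmonics of spin weight $-2$. Changing the polarization angle $\psi$ by $\pi/2$ reverses the sign of the strain in every detector. We record this choice by $\sigma=\pm1$. The whitened samples of all detectors form a real vector
\begin{equation}
\label{eq:data}
x=\sigma\sum_{m\in\mathbb Z}e^{im\varphi}s_m(\lambda)+\nu\,,\qquad s_{-m}=s_m^*\,.
\end{equation}
Here $\nu$ is the noise, and $\lambda$ contains all remaining parameters, including $\psi$ modulo $\pi/2$. We call $s_m$ the $m$th harmonic. It is usually dominated by the $(2,1)$ mode for $m=1$ and by the $(m,m)$ mode for $m\ge2$. Equation~\ref{eq:data} is a Fourier series in $\varphi$ and does not rely on the field equations. We write $\langle a,b\rangle=a^\dagger b$.

\begin{assumption}[Isotropy]
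\label{as:iso}
The sources are independent and identically distributed. For each source, $\lambda$, $\varphi$, $\sigma$ and $\nu$ are independent, $\varphi$ and $\sigma$ are uniform, and $\nu$ is standard Gaussian.
\end{assumption}

The distribution of $\lambda$ and the functions $s_m(\lambda)$ are arbitrary and unknown.

To exhibit the degeneracy, write $\varphi=\varphi_0+J\pi/2$ and $\sigma=(-1)^J\sigma_0$, with $0\le\varphi_0<\pi/2$. The integer $J\in\{0,1,2,3\}$ is uniform and independent of $(\lambda,\varphi_0,\sigma_0,\nu)$, and
\begin{equation}
\label{eq:quarter}
\sigma e^{im\varphi}=i^{(m-2)J}\,\sigma_0e^{im\varphi_0}\,.
\end{equation}
Thus the dominant harmonic carries no information about $J$, however loud it is.

The following known property~\cite{yang,mills} motivates our weights. For a non-precessing binary, $h_{\ell,-m}=(-1)^\ell h_{\ell m}^*$. A detector with antenna pattern $F=F_++iF_\times$ then responds to the pair $(\ell,\pm m)$ with the factor $e^{im\varphi}[Fy_{\ell m}(\iota)+F^*y_{\ell m}(\pi-\iota)]$. Since $y_{mm}\propto\sin^{m-2}\!\iota\,(1+\cos\iota)^2$, this factor is, for $\ell=m$, a constant times
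\begin{equation}
\label{eq:pol}
e^{im\varphi}\sin^{m-2}\!\iota\,\Big[F_+\frac{1+\cos^2\iota}{2}+iF_\times\cos\iota\Big]\,.
\end{equation}
The bracket does not depend on $m$. The orientation-dependent phase is therefore linear in $m$, and its values for $m=2$ and $m=3$ determine it for all $m$.

For the $(2,1)$ mode the bracket becomes $F_++iF_\times\cos\iota$. The two brackets lie in the same quadrant, and the tangents of their phases have a ratio $q\in[1,2]$. The tangent of the phase difference is at most $(q-1)/(2\sqrt q)\le 1/\sqrt8$. The same linear rule thus holds for this mode to within $19.5^\circ$.

\section{Synchronization Method}
\label{sec:method}

We first describe the operations on one event in sub-section~\ref{sec:one}, and then combine the events in sub-section~\ref{sec:many}.

\subsection{Procedure for a single signal}
\label{sec:one}

We use three orthogonal parts of the data: a reference band around the dominant track, a pilot filter, and a target window. For example, the first two may end before the merger, and the target may contain the merger and ringdown.

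The reference band is a complex subspace $\mathcal R$ orthogonal to its conjugate $\mathcal R^*$, as is the case for a span of wave packets with frequencies of one sign. It may depend on $\lambda$. Let $\Pi$ be its orthogonal projector and $y=\Pi x$. From $y$ we determine five quantities.
\begin{enumerate}
\item An amplitude weight $c\ge0$, which is zero if the event is not selected.
\item A unit complex number $u$, which gives the phase of the dominant harmonic at a reference time.
\item A unit pilot filter $g$, orthogonal to $g^*$, $\mathcal R$ and $\mathcal R^*$. Its phase, counted from the reference time, is $3/2$ times that of the reconstructed dominant harmonic. This is the track used in Refs.~\cite{roy,vedovato}.
\item A linear map $T$ into $\mathbb C^d$, which extracts the target window and brings it to a common grid. It may include the time rescale, time shift and frequency shift of Ref.~\cite{obrien}. It annihilates $\mathcal R$, $\mathcal R^*$, $g$ and $g^*$, and is normalized by $TT^\dagger=1$ and $TT^{\mathsf T}=0$.
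\item An optional estimate $a$ of the dominant harmonic, to be subtracted from the target. It may be inaccurate or zero.
\end{enumerate}
In a network, $g$ and $T$ combine the detectors with the relative amplitudes and phases of the dominant harmonic, as Equation~\ref{eq:pol} suggests.

Any algorithm may be used for these steps, provided that it is phase covariant. This means that under $y\to e^{i\beta}y$, the quantities $c,g,T$ are unchanged and $u,a$ are multiplied by $e^{i\beta}$. To enforce this, take $u$ to be the phase of the largest sample of $y$, run the algorithm on $u^*y$, and multiply its estimate of $a$ by $u$.

\begin{assumption}[Resolved reference]
\label{as:res}
$\Pi s_m=0$ for $m\ne2$, and $\langle g,s_m\rangle=0$ for $m\neq3$.
\end{assumption}

No separation is assumed in the target window. Sub-section~\ref{sec:leak} bounds the error made when Assumption~\ref{as:res} fails. Until then both assumptions are in force.

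The pilot measurement is the complex number
\begin{equation}
z=u^*\langle g,x\rangle\,.
\end{equation}
We call a centered complex Gaussian vector $\xi$ \textit{standard circular} if $\E\xi\xi^\dagger=1$ and $\E\xi\xi^{\mathsf T}=0$. Its distribution is unchanged by a phase factor.

\begin{lemma}
\label{lem}
Let $(y_0,u_0,a_0)=\sigma e^{-2i\varphi}(y,u,a)$ and $\zeta=u_0^*\langle g,s_3\rangle$. Then $c,g,T,u_0,a_0,\zeta$ are functions of $(\lambda,y_0)$, and
\begin{equation}
\label{eq:z}
z=e^{i\varphi}z_0\,,\qquad z_0=\zeta+\xi\,.
\end{equation}
The four objects $(\lambda,y_0)$, $\xi$, $T\nu$ and $(\varphi,\sigma)$ are independent, and $\xi$ and $T\nu$ are standard circular.
\end{lemma}

\begin{proof}
The vector $\Pi\nu$ is standard circular in $\mathcal R$, because $\Pi\Pi^{\mathsf T}=\Pi\Pi^*=0$. Hence, given $\lambda$, the distribution of $y_0=\Pi s_2+\sigma e^{-2i\varphi}\Pi\nu$ does not depend on $(\varphi,\sigma)$. By covariance, the algorithm applied to $y_0$ returns $c,g,T,u_0,a_0$. Assumption~\ref{as:res} gives Equation~\ref{eq:z} with $\xi=\sigma e^{-3i\varphi}u_0^*\langle g,\nu\rangle$.

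Now condition on $(\lambda,\varphi,\sigma,y)$. This fixes $g$ and $T$, which act only on the noise orthogonal to $\mathcal R\oplus\mathcal R^*$. That noise is still standard Gaussian. The conditions in steps 3 and 4 then make $(\xi,T\nu)$ standard circular in $\mathbb C^{1+d}$, whatever the values conditioned on.
\end{proof}

Selection depends only on $y_0$, so the lemma also holds for the selected events. We may therefore let $N$ count only those.

\subsection{Stacking of $N$ signals}
\label{sec:many}

A \textit{weight of order $m$} is a function $w(y,z)$ such that
\begin{equation}
\label{eq:order}
w(\pm e^{2i\delta}y,\,e^{i\delta}z)=\pm e^{-im\delta}\,w(y,z)
\end{equation}
for every angle $\delta$. In particular $w=\sigma e^{-im\varphi}w_0$, where $w_0=w(y_0,z_0)$. The simplest choice is the \textit{polynomial weight}
\begin{equation}
\label{eq:poly}
w=c\,u^*\times
\begin{cases}
(z^*)^{m-2}\,,& m\ge2\,,\\
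z^{\,2-m}\,,& m<2\,.
\end{cases}
\end{equation}
It needs no knowledge of the pilot strength or of the polarization.

A second choice uses estimates of $\gamma=|\zeta|^2$ and of $\chi=\arg u_0$ modulo $\pi$, with the origin of $\varphi$ chosen so that $\zeta>0$. Up to a constant set by the inspiral, $\chi$ is the phase of the bracket in Equation~\ref{eq:pol}. Measuring it requires a network that resolves the polarization ellipse. The \textit{four-point weight} is
\begin{equation}
\label{eq:four}
w=c\,u^*\,\frac{\sum_v v^{2-m}\exp[2\sqrt\gamma\,\re(v^*z)]}{\sum_v\exp[2\sqrt\gamma\,\re(v^*z)]}\,,
\end{equation}
where $v$ runs over the four roots of $v^4=u^2e^{-2i\chi}$. The transformation in Equation~\ref{eq:order} sends $v\to e^{i\delta}v$. This weight therefore has order $m$ for any phase-invariant estimates of $\gamma$ and $\chi$, correct or not. Related nonlinear phase references are used for carrier recovery in communications~\cite{viterbi}.

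With a weight of order $m$, the stacked waveform is
\begin{equation}
\label{eq:stack}
X_m=\frac1N\sum_{n=1}^NY_n\,,\qquad Y_n=w_nT_n(x_n-a_n-a_n^*)\,.
\end{equation}
Each harmonic has its own stack, and the events need not be ordered or paired.

\section{Results}
\label{sec:results}

We address four questions: (i) whether the pilot is necessary, (ii) whether the stack isolates one harmonic, (iii) how its efficiency compares with the best possible, and (iv) how it is affected by an imperfectly resolved reference.

\subsection{Synchronization without a pilot}

Let $v_n=w_nT_n\sigma_ne^{im\varphi_n}s_m(\lambda_n)$ be the contribution of harmonic $m$ of event $n$ to a stack. Reference~\cite{obrien} defines the efficiency as $\varepsilon=\|\sum v_n\|/\sum\|v_n\|$.

\begin{proposition}
\label{prop:nogo}
Let the weights and linear maps be arbitrary functions of $y_1,\dots,y_N$ alone. For $m\not\equiv2\pmod4$, the average over $J_1,\dots,J_N$ is
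\begin{equation}
\E_J\,\varepsilon^2=\frac{\sum\|v_n\|^2}{(\sum\|v_n\|)^2}\,.
\end{equation}
\end{proposition}

\begin{proof}
By Equation~\ref{eq:quarter}, no $y_n$ depends on the $J$'s. Hence $v_n$ depends on them only through the factor $i^{(m-2)J_n}$. These factors are independent, with unit modulus and zero mean, so the cross terms in $\|\sum v_n\|^2$ average to zero.
\end{proof}

This is the argument of Ref.~\cite{lasky} for the memory, applied to all harmonics. For equal amplitudes the root-mean-square efficiency is $N^{-1/2}$, and the SNR of the stack does not grow. The result covers the binary tree of Ref.~\cite{obrien} to the extent that its transformations are set by the dominant mode. At $N=16$, incoherent addition already gives $25\%$ for equal amplitudes and more for unequal ones. The efficiencies measured there thus do not establish coherence at large $N$.

\subsection{Separation of the harmonics}

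Let $t_j=Ts_j$ for $j\ne\pm2$. For the dominant harmonic we use the residuals $t_2=T(s_2-a_0)$ and $t_{-2}=T(s_2^*-a_0^*)$.

\begin{theorem}
\label{thm:sep}
Let $w$ have order $m$ and $\E\|Y\|^2<\infty$. Then
\begin{align}
\label{eq:mean}
\E X_m&=\mu_m\equiv\E[w_0t_m]\,,\\
\label{eq:var}
N\,\E\|X_m-\mu_m\|^2&=\E\Big[|w_0|^2\Big(d+\sum_j\|t_j\|^2\Big)\Big]-\|\mu_m\|^2\,,
\end{align}
and $X_m\to\mu_m$ almost surely. For the polynomial weight with $m\ge2$,
\begin{equation}
\label{eq:mupoly}
\mu_m=\E\big[c\,(\zeta^*)^{m-2}\,u_0^*\,t_m\big]\,.
\end{equation}
For $m<2$, the factor $(\zeta^*)^{m-2}$ is replaced by $\zeta^{2-m}$.
\end{theorem}

\begin{proof}
Inserting Equation~\ref{eq:data} and $w=\sigma e^{-im\varphi}w_0$ into Equation~\ref{eq:stack} gives
\begin{equation}
\label{eq:Y}
Y=w_0\Big[\sum_je^{i(j-m)\varphi}\,t_j+\sigma e^{-im\varphi}\,T\nu\Big]\,.
\end{equation}
By Lemma~\ref{lem}, $(\varphi,\sigma)$ is independent of $(w_0,\{t_j\},T\nu)$. Averaging over $(\varphi,\sigma)$ leaves only the term $j=m$, which proves Equation~\ref{eq:mean}. The same average removes all cross terms from $\|Y\|^2$. Since $T\nu$ is independent of $w_0$ and $\E\|T\nu\|^2=d$, independence of the events gives Equation~\ref{eq:var}. Convergence follows from the strong law of large numbers. Finally, $\E\xi^j=0$ for $j\geq1$, so the average of $(\zeta+\xi)^k$ over $\xi$ is $\zeta^k$. This gives Equation~\ref{eq:mupoly}.
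\end{proof}

The limit $\mu_m$ is a weighted population average of harmonic $m$ alone, with both amplitude and phase. Noise in the pilot increases the variance but does not enter Equation~\ref{eq:mupoly}. Synchronization errors and differences between the sources blur the average, but they cannot mix in another harmonic. An error in the subtracted dominant mode enters the stacks with $m\ne\pm2$ only through the variance. The separation rests on symmetry, so it also applies to the $(2,1)$ and $(2,2)$ ringdown modes, whose spectra overlap.

The same symmetry gives a significance test. Draw $B$ independent sets of random signs, and let $K$ be the number of sets for which $\|\sum\pm Y_n\|\geq\|\sum Y_n\|$. Define $p=(K+1)/(B+1)$, as in a standard randomization test~\cite{lehmann}.

\begin{theorem}
\label{thm:flip}
For odd $m$, let the null hypothesis be that the target contains only even harmonics. For $m\equiv0\pmod4$, let it be that the target contains only harmonics $j\equiv2\pmod 4$. Under the null hypothesis, $\Pr(p\le\alpha)\le\alpha$ for all $N$ and $\alpha$. If instead $\mu_m\ne0$ and $\E\|Y\|^2<\infty$, then $\Pr(K=0)\to1$ as $N\to\infty$.
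\end{theorem}

\begin{proof}
For odd $m$ apply $\varphi\to\varphi+\pi$. For $m\equiv0\pmod4$ apply $(\varphi,\sigma)\to(\varphi+\pi/2,-\sigma)$. Each map preserves the distribution of $(\varphi,\sigma)$ and, under the null hypothesis, reverses every term of Equation~\ref{eq:Y}. The $Y_n$ are therefore independent and symmetric.

Multiplying them by one more set of random signs leaves their distribution unchanged. After this multiplication the $B+1$ sums use independent uniform sign sets, so their norms are exchangeable. The first claim follows. For the second, $\|\sum Y_n\|/N\to\|\mu_m\|$, whereas $\E\|\sum\pm Y_n\|^2=N\E\|Y\|^2$.
\end{proof}

The null hypothesis allows any overtones or nonlinear structure in the dominant mode. The proof also does not use the Gaussianity of $T\nu$. It remains valid for noise artifacts confined to the target window, as long as $(w_0,\{t_j\},T\nu)$ is independent of $(\varphi,\sigma)$.

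\subsection{Stacking efficiency and its upper limit}

To isolate the cost of the unknown phase, we consider a \textit{well-synchronized} population, defined by
\begin{equation}
\label{eq:ideal}
\zeta=\sqrt\gamma\,,\qquad u_0^*t_m=\frac{\rho}{\sqrt2}\,\hat e\,,\qquad t_j=0\quad(j\ne m)\,.
\end{equation}
The unit vector $\hat e$ is an unknown waveform shared by the events. The matched-filter SNRs of the target and of the pilot are $\rho$ and $\rho_p=\sqrt{2\gamma}$. By Equation~\ref{eq:pol}, the common phase required here is compatible with arbitrary orientations for the $\ell=m$ modes.

Both of our weights have the form $w_0=c\,u_0^*f(z_0)$. Given the weights, the normalized filter output
\begin{equation}
\label{eq:filter}
\frac{\sqrt2\,\re\langle\hat e,\sum Y_n\rangle}{(\sum|w_n|^2)^{1/2}}
\end{equation}
is Gaussian with unit variance and mean $\sum c_n\rho_n\re f_n/(\sum c_n^2|f_n|^2)^{1/2}$. This mean is the SNR of the stack. For equal amplitudes and $c_n=1$, the law of large numbers shows that it is asymptotic to
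\begin{equation}
\label{eq:snr}
\varepsilon_m\sqrt N\rho\,,\qquad\varepsilon_m=\frac{\E\re f}{(\E|f|^2)^{1/2}}\,.
\end{equation}
For $|f|=1$ and $\E f>0$, this is the large-$N$ value of the efficiency of Ref.~\cite{obrien}. For unequal known amplitudes, the choice $c_n=\rho_n\E\re f_n/\E|f_n|^2$ replaces Equation~\ref{eq:snr} by $(\sum\varepsilon_{m,n}^2\rho_n^2)^{1/2}$. The shape $\hat e$ is used only to filter the finished stack.

With $Z$ a standard real Gaussian variable, define
\begin{equation}
\label{eq:b}
b(\gamma)=1-e^{-\gamma/2}\,\E\sech(\sqrt\gamma Z)\le1-\frac{e^{-\gamma/2}}{\sqrt{1+\gamma}}\,.
\end{equation}
The inequality follows from $\sech t\ge e^{-t^2/2}$. The function $1-b$ is the familiar minimum mean-square error for a random sign in Gaussian noise~\cite{guo}. Set
\begin{equation}
\label{eq:ebar}
\bar\varepsilon_m^{\,2}(\gamma)=
\begin{cases}
b(\gamma)\,,& m\text{ odd}\,,\\
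b(\gamma)^2\,,& m\equiv0\pmod4\,,\\
1\,,& m\equiv2\pmod4\,.
\end{cases}
\end{equation}

\begin{theorem}
\label{thm:eff}
Let $\gamma>0$. The four-point weight with the correct $\gamma$ and $\chi$ has efficiency $\bar\varepsilon_m$. The polynomial weight has
\begin{equation}
\label{eq:eff}
\varepsilon_m^2=\frac{\gamma^k}{\sum_{j=0}^k\binom kj^2j!\,\gamma^{k-j}}\,,\qquad k=|m-2|\,.
\end{equation}
It satisfies $\varepsilon_m^2\ge\frac56\,\bar\varepsilon_m^{\,2}$ for $m=1,3$, and $\varepsilon_m^2\ge\frac{25}{72}\,\bar\varepsilon_m^{\,2}$ for $m=0,4$.
\end{theorem}

\begin{proof}
Consider the observation $\omega=\sqrt\gamma\,i^J+\xi$ with $J$ uniform, and the posterior mean $M(\omega)=\E[i^{(m-2)J}\,|\,\omega]$. We first show that
\begin{equation}
\label{eq:post}
\E|M|^2=\bar\varepsilon_m^{\,2}\,.
\end{equation}
Write $(1+i)\,i^J=B_1+iB_2$. Then $B_1$ and $B_2$ are independent random signs, and $(-1)^J=B_1B_2$. The real and imaginary parts of $(1+i)\,\omega$ are $W_l=\sqrt\gamma B_l+Z_l$, with independent standard Gaussian $Z_l$. The signs remain independent given $\omega$, with means $\theta_l=\tanh(\sqrt\gamma W_l)$.

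The density of $W_l$ is the standard Gaussian density times $e^{-\gamma/2}\cosh(\sqrt\gamma W_l)$. Using $\tanh^2=1-\sech^2$, we obtain $\E\theta_l^2=b$. In the three cases of Equation~\ref{eq:ebar}, $|M|^2$ equals $(\theta_1^2+\theta_2^2)/2$, $\theta_1^2\theta_2^2$ and $1$. This proves Equation~\ref{eq:post}.

The roots in Equation~\ref{eq:four} are $v=i^je^{i\varphi}$, so the four-point weight has $f=M(z_0)^*$. The variable $z_0$ is distributed as $\omega$ given $J=0$, and $M(i\omega)=i^{m-2}M(\omega)$. Therefore $\E f=\E[i^{(m-2)J}M^*]=\E|M|^2=\E|f|^2$, and the efficiency is $\bar\varepsilon_m$.

For the polynomial weight, $\E f=\gamma^{k/2}$. Expanding $|\sqrt\gamma+\xi|^{2k}$ with $\E[\xi^j(\xi^*)^l]=j!\,\delta_{jl}$ gives Equation~\ref{eq:eff}.

For $k=1$ this reads $\varepsilon_m^2=\gamma/(1+\gamma)$. By Equation~\ref{eq:b}, the bound $\varepsilon_m^2\geq5b/6$ follows from
\begin{equation}
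e^{-\gamma/2}\sqrt{1+\gamma}\ge1-\gamma/5\,.
\end{equation}
This is trivial for $\gamma\ge5$. For $\gamma<5$ it states that $A(\gamma)=\ln(1+\gamma)-\gamma-2\ln(1-\gamma/5)$ is nonnegative. Since
\begin{equation}
A'(\gamma)=\frac{(\gamma-1)(\gamma-2)}{(1+\gamma)(5-\gamma)}\,,
\end{equation}
it suffices to note that $A(0)=0$ and $A(2)=\ln(25/3)-2>0$.

For $k=2$ we have $\varepsilon_m^2=\gamma^2/(\gamma^2+4\gamma+2)$. The denominator is at most $2(1+\gamma)^2$, so $\varepsilon_m^2\ge\frac12(5b/6)^2$.
\end{proof}

Table~\ref{tab:eff} evaluates these expressions. Unlike the efficiency in Proposition~\ref{prop:nogo}, they do not decrease with $N$. A pilot with SNR 1, far below any detection threshold, gives an efficiency of $58\%$ for $m=1$ and $m=3$.

\begin{table}[ht]
\caption{Stacking efficiency in percent for a well-synchronized population, as a function of the pilot SNR $\rho_p$. The polynomial values follow from Equation~\ref{eq:eff}. The upper bounds on $\bar\varepsilon_m$ follow from Equation~\ref{eq:b} and are rounded up.}
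\begin{center}
\begin{tabular}{l c c c c}
\hline\hline
 & $\rho_p=1$ & $\rho_p=2$ & $\rho_p=3$ & $\rho_p=4$\\ \hline
Polynomial, $m=1,3$ & 57.7 & 81.6 & 90.5 & 94.3\\
Polynomial, $m=5$ & 8.5 & 30.5 & 50.3 & 64.3\\
Upper bound, odd $m$ & 60.4 & 88.8 & 97.8 & 99.7\\ \hline
Polynomial, $m=0,4$ & 24.3 & 53.5 & 70.9 & 80.8\\
Upper bound, $m=0,4$ & 36.5 & 78.8 & 95.6 & 99.4\\
\hline\hline
\end{tabular}
\end{center}
\label{tab:eff}
\end{table}

We now show that no analysis, linear or not, improves on $\bar\varepsilon_m$ for a weak target. Under both hypotheses $\mathcal H_0$ and $\mathcal H_1$, let event $n$ consist of arbitrary harmonics $j\equiv2\pmod4$ and a pilot of strength $\gamma_n$. Under $\mathcal H_1$ it also contains harmonic $m$ in the target window, as in Equation~\ref{eq:ideal}, with SNR $\rho_n$. We reveal to the analyst all waveforms and all source parameters except the integers $J_n$. This can only help, so the bound includes Bayesian analyses with exact templates.

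\begin{theorem}
\label{thm:conv}
Let $\rho_*^2=\sum\bar\varepsilon_m^{\,2}(\gamma_n)\rho_n^2$ and $\Delta=\sum(e^{\rho_n^2}-1-\rho_n^2)$. Every test with false alarm probability $P_f\in(0,1)$ and detection probability $P_d$ obeys
\begin{equation}
\label{eq:conv1}
(P_d-P_f)^2\le P_f(1-P_f)\,\big(e^{\rho_*^2+\Delta}-1\big)\,.
\end{equation}
If $\rho_{\max}=\max_n\rho_n\le1/2$, it also obeys
\begin{equation}
\label{eq:conv2}
P_d\le Q\big(Q^{-1}(P_f)-\rho_*\big)+\frac{\rho_{\max}}{\sqrt{2\pi}}+\Big(\frac12\sum\rho_n^4\Big)^{1/2},
\end{equation}
where $Q$ is the Gaussian tail function.
\end{theorem}

\begin{proof}
After the known harmonics are subtracted, only the pilot and the target of an event carry information. Up to a known phase, the pilot is the variable $\omega$ above. The target is white noise, to which $\mathcal H_1$ adds $S_J=2\re[i^{(m-2)J}h]$. Here $h$ is known, $h\perp h^*$, and $\|S_J\|=\rho$. The posterior mean $\bar S=\E[S_J|\omega]$ has norm $\rho|M(\omega)|$. By Equation~\ref{eq:post}, $\E\|\bar S\|^2=\bar\varepsilon_m^{\,2}\rho^2$.

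We use the second moment method~\cite{ingster}. Let $J$ and $J'$ be independent draws from the posterior given $\omega$. A Gaussian integral shows that the likelihood ratio $L$ of one event has, under $\mathcal H_0$,
\begin{equation}
\E L^2=\E\,e^{\langle S_J,S_{J'}\rangle}\le1+\bar\varepsilon_m^{\,2}\rho^2+(e^{\rho^2}-1-\rho^2)\,.
\end{equation}
We used $|\langle S_J,S_{J'}\rangle|\le\rho^2$ and $\E\langle S_J,S_{J'}\rangle=\E\|\bar S\|^2$. The likelihood ratio of all events thus has variance at most $e^{\rho_*^2+\Delta}-1$. Its covariance with the outcome of the test is $P_d-P_f$. The Cauchy--Schwarz inequality gives Equation~\ref{eq:conv1}.

For Equation~\ref{eq:conv2}, let $\bar{\mathcal H}$ be the hypothesis in which the target signal, given $\omega$, is exactly $\bar S$. For one event, the $\chi^2$ divergence of $\mathcal H_1$ from $\bar{\mathcal H}$ is $\E e^U-1$, where $U=\langle S_J-\bar S,S_{J'}-\bar S\rangle$. We have $\E U=0$, $\E U^2\le\rho^4$ and $|U|\le4\rho^2\le1$. Since $e^U\le1+U+U^2$ in this range, the divergence is at most $\rho^4$. The Kullback--Leibler divergence is no larger, and it adds over events. By Pinsker's inequality~\cite{tsybakov}, replacing $\mathcal H_1$ by $\bar{\mathcal H}$ changes $P_d$ by at most $(\frac12\sum\rho_n^4)^{1/2}$.

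Given all pilots, $\bar{\mathcal H}$ is a known signal with squared SNR $r^2=\sum\|\bar S_n\|^2$. If $\rho_*=0$ it coincides with $\mathcal H_0$, and we are done. Otherwise $\E r^2=\rho_*^2$ and $\operatorname{Var}(r^2)\le\sum\E\|\bar S_n\|^4\le\rho_{\max}^2\rho_*^2$. Hence
\begin{equation}
\E|r-\rho_*|\le\E|r^2-\rho_*^2|/\rho_*\le\rho_{\max}\,.
\end{equation}

Let $\tau$ be the likelihood-ratio threshold of the Neyman--Pearson test of level $P_f$ for a known signal of SNR $\rho_*$. Let $G(r)$ be the largest possible value of the detection probability minus $\tau$ times the false alarm probability, for a known signal of SNR $r$. Then $G(\rho_*)=Q(Q^{-1}(P_f)-\rho_*)-\tau P_f$. Two unit Gaussians with means $r$ and $\rho_*$ differ in total variation by at most $|r-\rho_*|/\sqrt{2\pi}$, which therefore also bounds $|G(r)-G(\rho_*)|$. Under $\bar{\mathcal H}$ we conclude that
\begin{equation}
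P_d-\tau P_f\le\E\,G(r)\le G(\rho_*)+\rho_{\max}/\sqrt{2\pi}\,.
\end{equation}
Adding the two errors gives Equation~\ref{eq:conv2}.
\end{proof}

Take equal amplitudes, fix $\gamma>0$, and let $\rho\to0$ with $N\rho^2$ fixed. The last two terms of Equation~\ref{eq:conv2} vanish. By Theorem~\ref{thm:eff}, the remaining term is the limiting detection probability of Equation~\ref{eq:filter} with the four-point weight. Thus $\bar\varepsilon_m$ is exactly the optimal efficiency. For $m=1,3$, the polynomial weight reaches at least $\sqrt{5/6}>91\%$ of it at every pilot SNR. This comparison is at equal $\gamma$: a mismatched filter $g$ lowers the value of $\gamma$ available to the stack.

An analysis that discards the phase of the pilot corresponds to $\gamma=0$. For $m\not\equiv2\pmod4$, Equation~\ref{eq:conv1} then requires $N$ to be at least of order $\rho^{-4}$. For example, the summed energy $2\sum|\langle\hat e,T_n(x_n-a_n-a_n^*)\rangle|^2$ is a $\chi^2$ variable with $2N$ degrees of freedom and noncentrality $N\rho^2$. Its mean shifts by $\sqrt N\rho^2/2$ standard deviations of the noise. To match Equation~\ref{eq:snr} it needs $4\varepsilon_m^2/\rho^2$ times as many events. As an illustration, for $m=3$, $\rho_p=2$ and $\rho=0.3$, a shift of five standard deviations takes about 420 events with the polynomial weight and about $12\,000$ with the energy.

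This gain requires a target weaker than the pilot. Equation~\ref{eq:b} implies $b\le\gamma$. If the pilot and the target are scaled down together, Equation~\ref{eq:conv1} therefore shows that no method escapes the $\rho^{-4}$ law for these harmonics.

\subsection{Leakage between harmonics}
\label{sec:leak}

We finally drop Assumption~\ref{as:res}. At fixed $\lambda$, let $\mathcal P$ be the true distribution of $(\varphi,\sigma,y,\langle g,x\rangle)$. Let $\mathcal P_0$ be the distribution obtained by deleting the harmonics $j\ne2$ from $y$ and the harmonics $j\ne3$ from $\langle g,x\rangle$. The leaked power is
\begin{equation}
\kappa^2(\lambda)=\sum_{j\ne2}\|\Pi s_j\|^2+\E_{\mathcal P_0}\sum_{j\ne3}|\langle g,s_j\rangle|^2\,.
\end{equation}
Let $V=wT(x-\nu-a-a^*)$ be the weighted signal left in the target. Let $R^2(\lambda)$ be the larger of the means of $\|V\|^2$ under $\mathcal P$ and $\mathcal P_0$. Here all averages are taken before selection, with $w=0$ for rejected events.

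\begin{proposition}
\label{prop:leak}
Under Assumption~\ref{as:iso} alone, for a weight of order $m$ with $\E|w|<\infty$,
\begin{equation}
\|\E X_m-\mu_m\|\le2\,\E[\kappa(\lambda)R(\lambda)]\,,
\end{equation}
where $\mu_m$ is the single-harmonic average of Equation~\ref{eq:mean} under $\mathcal P_0$.
\end{proposition}

\begin{proof}
The target noise has zero mean given the reference and the pilot, so $\E X_m=\E V$. Under $\mathcal P_0$, the proof of Theorem~\ref{thm:sep} gives the mean $\mu_m$ for $V$.

The Kullback--Leibler divergence between two shifted standard circular vectors is the squared distance between their means. Apply this first to $y$ and then to the pilot given $y$. Under $\mathcal P_0$ the filter $g$ is independent of $\varphi$, so averaging over $\varphi$ gives $\mathrm{KL}(\mathcal P_0\|\mathcal P)=\kappa^2$. This bounds the Hellinger integral $\int(\sqrt{\mathcal P}-\sqrt{\mathcal P_0})^2$~\cite{tsybakov}. Factoring $\mathcal P-\mathcal P_0$ as a difference of squares and using the Cauchy--Schwarz inequality, we find $\int\|V\|\,|\mathcal P-\mathcal P_0|\le2\kappa R$. It remains to average over $\lambda$.
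\end{proof}

The bias is bounded by the product of the leakage and the residual signal, so subtracting the dominant mode reduces the bound.

Leakage is small for a long quasi-circular inspiral. In terms of the orbital phase $\Phi$, the overlap of a filter for harmonic $j$ with harmonic $l\neq j$ has the form $\int C(\Phi)e^{i(j-l)\Phi}d\Phi$, where $C$ is a product of envelopes. If $C$ is smooth and tapered to zero, $k$ integrations by parts bound the overlap by $|j-l|^{-k}\int|C^{(k)}|\,d\Phi$. This is small when the envelopes vary slowly over an orbit. Leakage can be large for very short signals, and for strong precession or eccentricity in the reference window. Since the bias does not decrease with $N$, it sets a floor on the accuracy, and Theorem~\ref{thm:flip} is then no longer exact.

\section{Conclusion}
\label{sec:concl}

Synchronization on the dominant mode leaves a fourfold ambiguity in each event, so the main sub-dominant modes add incoherently. One noisy measurement of the inspiral third harmonic per event is enough to restore coherence. The resulting stacks converge to the individual azimuthal harmonics at the rate $N^{-1/2}$, and their significance can be assessed without a model of the merger or the ringdown. For weak harmonics, the number of events needed falls from order $\rho^{-4}$ to order $\rho^{-2}$. Equation~\ref{eq:ebar} gives the best efficiency that any method can extract from the pilot.

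These results have three limitations. Modes with the same $m$, such as $(2,2)$ and $(3,2)$, are not separated. The recovered waveform is a population average, so the efficiency on real data will be reduced by synchronization errors and by the spread of mass ratios and spins. Exact cancellation also requires resolved inspiral harmonics, with the error otherwise bounded by Proposition~\ref{prop:leak}.

The next step is to measure these effects with numerical relativity injections, using an unmodeled reconstruction such as coherent WaveBurst~\cite{cwb} for the dominant mode. The stacked harmonics of the observed catalog could then be compared, one at a time, with those predicted for Kerr remnants.

\end{document}
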